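# The Cauchy problem for the discrete modified Novikov–Veselov hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the discrete modified Novikov–Veselov hierarchy without assuming a spectral curve, periodicity or decay. Every real potential that is bounded, or grows more slowly than every power, generates a global solution of the whole hierarchy. The solution is expressed through a Fredholm determinant that is entire in the times and positive for real times. We prove uniqueness, show that the growth condition is sharp for analytic solutions, and write all equations of the hierarchy in closed form. For square-summable potentials we linearize the flows.

## 1. Introduction

This paper extends the integration of the discrete modified Novikov–Veselov (dmNV) hierarchy from algebro-geometric potentials to general ones.

The hierarchy was introduced by Zakharov [1]. It deforms the zero energy level of the discrete Dirac operator

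$$
D\psi=\left[\begin{pmatrix}T_2&0\\0&T_1\end{pmatrix}-\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix}\right]\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix},\qquad \alpha^2-\beta^2=1. \tag{1.1}
$$

Here $T_1,T_2$ are the shifts in $n,m\in\mathbb Z$, and $t_if$ denotes a shifted function. There are two families of times $\tau^1_s,\tau^2_s$, $s\ge1$. In [1], solutions are built from a curve with an involution and four marked points, and the equations with $s=1,2$ are computed. The first one is

$$
\frac{\partial \log t_1b}{\partial\tau^1_1}=\frac{a}{t_1a}\,\frac{\beta\,t_1\beta}{t_1\alpha},\qquad \alpha=\frac{t_2a}{a}=\frac{t_1b}{b}. \tag{1.2}
$$

Operators (1.1) also occur in the Weierstrass representation of discrete isotropic surfaces [2]. Related algebro-geometric constructions exist for symmetric quadrilateral lattices [3] and the periodic Ising model [4]. We know of no earlier treatment of the Cauchy problem for the dmNV hierarchy.

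Equation (1.2) is nonlocal, so the potential alone does not determine a solution. The functions $a,b$ are leading coefficients of the Baker–Akhiezer function at the marked points, and the higher equations involve further coefficients. The initial datum is therefore the collection of these expansions, which we call a *wave function*. It is *tame* if its coefficients grow more slowly than every positive power of a factorial. Precise definitions are in Section 2.

**Theorem.**

1. *Let $\beta$ be real, $\alpha=\sqrt{1+\beta^2}$, and $|\beta(n,m)|\le C_\varepsilon(1+|n|+|m|)^\varepsilon$ for every $\varepsilon>0$. Then $D$ has tame real wave functions.*
2. *Every tame real wave function is the initial value of a solution of the whole hierarchy that is real, real-analytic and tame for all real times. There is no other tame solution. In particular, the flows commute.*
3. *There are explicit Fredholm determinants $\Theta(n,m,\tau)$, entire in $\tau$ and positive for real $\tau$, such that*
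$$
\alpha(n,m,\tau)^2=\alpha(n,m,0)^2\,\frac{\Theta(n+1,m,\tau)\,\Theta(n,m+1,\tau)}{\Theta(n,m,\tau)\,\Theta(n+1,m+1,\tau)}. \tag{1.3}
$$
4. *For every $\varepsilon>0$ there is a real wave function with $|\beta|\le|n|^\varepsilon$ for which one of the flows has no solution analytic at time zero.*
5. *If $\beta\in\ell^2(\mathbb Z^2)$ is real, the wave function can be chosen so that $\beta$ stays in $\ell^2$, the sum $\sum\log\alpha^2$ is conserved, and an explicit bijection makes all flows linear.*

For complex tame data, $\Theta$ is still entire and gives a solution with possible singularities. Only this weaker statement applies to the reality condition $\bar\beta(m,n)=-\beta(n,m)$ of [1], which differs from ours. The class preserved in part 2 is that of tame wave functions; we do not claim that a bounded potential stays uniformly bounded.

The determinant is of the type introduced by Segal and Wilson [5], and its nonvanishing follows from a vanishing lemma like those for Riemann–Hilbert problems [6]. Takasaki [7] solved the formal initial value problem for the Toda hierarchy. For the one-dimensional Toda hierarchy, global solutions with bounded data come from QR factorization [8], and Kotani, Xu and Zhang used positivity of tau functions for bounded and unbounded data [9, 10]. What is new here is that an arbitrary slowly growing function of *two* variables defines a point of a Grassmannian of this type, that reality of the potential makes this point positive, and that the growth class is invariant. Part 5 is a lattice counterpart of Nizhnik's scattering theory [11]. The bijection in it is a form of the Schur parametrization of contractions [12].

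In Section 2 we construct wave functions for all potentials. In Section 3 we compute all equations of the hierarchy. Section 4 gives the solution, and Section 5 treats its growth, its uniqueness and the sharpness of the hypothesis. Section 6 deals with square-summable potentials.

## 2. Wave functions of general discrete Dirac operators

A *potential* is a pair of complex functions $\alpha\ne0$, $\beta$ on $\mathbb Z^2$ with $\alpha^2-\beta^2=1$. It is *real* if $\beta$ is real and $\alpha>0$.

Attach $\psi_1(n,m)$ to the edge from $(n,m)$ to $(n+1,m)$, and $\psi_2(n,m)$ to the edge from $(n,m)$ to $(n,m+1)$. For either edge $e$ we write $\psi_e$ and $|e|=|n|+|m|$. The equation $D\psi=0$ relates the four sides of a unit square and is equivalent to

$$
\begin{pmatrix}t_2\psi_1\\ \psi_2\end{pmatrix}=\frac1\alpha\begin{pmatrix}1&\beta\\-\beta&1\end{pmatrix}\begin{pmatrix}\psi_1\\ t_1\psi_2\end{pmatrix}. \tag{2.1}
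$$

This matrix is orthogonal. By (1.1) and (2.1), any two adjacent sides determine the other two.

A *staircase* is a path going right and up, along which both coordinates run from $-\infty$ to $+\infty$. Its edges are linearly ordered. The edge along which the $i$-th coordinate passes from $j$ to $j+1$ has *label* $(i,j)$. A *flip* moves a staircase across one square. Finitely many flips bring a staircase through any given edge.

We consider quadruples $u=(u^{1+},u^{1-},u^{2+},u^{2-})$ of formal series in $k$. A *monomial* $z$ is a quadruple with one component $k^j$ and the others zero. We put $|z|=|j|$ and write $u_z$ for the coefficient of $z$ in $u$. With $[\,\cdot\,]_0$ denoting the constant term, define

$$
(u,v)=[u^{1+}v^{1-}]_0+[u^{2+}v^{2-}]_0 .
$$

For a vertex $p=(p_1,p_2)$, let $N_p$ consist of the quadruples with $u^{i+}=O(k^{p_i-1})$ and $u^{i-}=O(k^{-p_i})$. Here $O(k^j)$ means that only powers $\le j$ occur. The pairing vanishes on $N_p\times N_p$. Monomials outside $N_p$ are called *polar*, and $\pi_pu$ is the polar part of $u$.

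**Definition.** A *wave function* is a solution of $D\psi=0$ with values in quadruples such that:

- if $e$ goes from $p$ to $p'$, then $\psi_e^{i+}=O(k^{p_i'-1})$ and $\psi_e^{i-}=O(k^{-p_i})$;
- $(\psi_e,\psi_f)=(\psi_f,\psi_e)$ and $(\psi_e,\psi_e)=1$ for all edges $e,f$.

It follows that $\psi_1^{1\pm}=a^{\pm1}k^{\pm n}+\cdots$ and $\psi_2^{2\pm}=b^{\pm1}k^{\pm m}+\cdots$, with $\alpha=t_2a/a=t_1b/b$. We write $a_e$ for $a$ or $b$, according to the direction of $e$. A wave function is *real* if the potential and all coefficients are real and $a,b>0$.

The Baker–Akhiezer functions of [1] give wave functions. Expand them at the marked points $P_i^\pm$ and remove the exponential factors. The differential of [1] has the form $\omega=\mp\omega_i(k)\,dk/k$ with $\omega_i=1+O(k^{-1})$; multiply both expansions at $P_i^\pm$ by $\omega_i^{1/2}$. Symmetry of the pairing is then the residue theorem for $\psi_e(P)\psi_f(\sigma P)\omega$, where $\sigma$ is the involution.

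**Proposition 2.1.** *Let $\psi$ be a wave function and $\Gamma$ a staircase through $p$. The $\psi_e$, $e\in\Gamma$, form an orthonormal basis of the span of all $\psi_f$. The map $\pi_p$ is an isomorphism of this span onto the span of the polar monomials. Its inverse is*

$$
E_pz=\sum_{e\text{ after }p}(z,\psi_e)\psi_e+\sum_{e\text{ before }p}(\psi_e,z)\psi_e . \tag{2.2}
$$

*If $z$ is $k^{\pm j}$ in component $i\pm$, only edges between $p$ and the edge labelled $(i,j)$, inclusive, contribute. The sum is zero for $z\in N_p$.*

**Proof.** If $e$ precedes $f$, the order conditions give $(\psi_e,\psi_f)=0$. Symmetry then gives orthonormality, and flips show that these elements span.

Match an edge labelled $(i,j)$ with $k^j$ in component $i+$ if it comes after $p$, and with $k^{-j}$ in component $i-$ otherwise. This is a bijection onto the polar monomials. The polar part of $\psi_e$ is $a_e^{\pm1}$ times its own monomial, plus monomials of edges between $p$ and $e$. So $\pi_p$ is triangular and invertible.

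Let $u=\sum c_e\psi_e$. Since $u-\pi_pu\in N_p$, the order conditions give

$$
c_e=(\pi_pu,\psi_e)\ \ (e\text{ after }p),\qquad c_e=(\psi_e,\pi_pu)\ \ (e\text{ before }p). \tag{2.3}
$$

This proves (2.2). The last two assertions also follow from the order conditions. ∎

Consider a family of numbers indexed by integers, edges, monomials or tuples of these, and let $N$ be the total size of the index. The family is *tame* if it is bounded by $C_\varepsilon(N!)^\varepsilon$ for every $\varepsilon>0$. It is *factorially small* if it is bounded by $C(N!)^{-\delta}$ for some $\delta>0$. A wave function is tame if the family $(\psi_e)_z$ is tame. For solutions depending on time, we require this locally uniformly in time.

We constantly use

$$
j!\,l!\le(j+l)!\le2^{j+l}j!\,l!. \tag{2.4}
$$

Thus neither class changes if we multiply by $C^N$ or replace $N$ by a fixed multiple of $N$. A tame family times a factorially small family with the same index is factorially small.

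We now construct all wave functions from the following free data.

**Initial data.**

- A potential $(\alpha,\beta)$.
- Series $x_i(j)$ of order exactly $k^j$, for $i=1,2$ and $j\in\mathbb Z$.

Let $y_i(j)=O(k^{-j})$ be the dual series, defined by $[x_i(j)y_i(l)]_0=\delta_{jl}$. The *standard* choice is $x_i(j)=k^j$, $y_i(j)=k^{-j}$.

**Proposition 2.2.** *There is a unique wave function with $\psi_1^{1+}(n,0)=x_1(n)$ and $\psi_2^{2+}(0,m)=x_2(m)$. It is real if the data are real and the leading coefficients of the $x_i(j)$ are positive. It is tame if the coefficients of the $x_i(j),y_i(j)$ are tame and*

$$
\log\bigl(|\alpha|+|\beta|+|\alpha|^{-1}\bigr)=o\bigl(\log(|n|+|m|)\bigr). \tag{2.5}
$$

**Proof.** Orthonormality forces $\psi_1^{1-}(n,0)=y_1(n)$ and $\psi_2^{2-}(0,m)=y_2(m)$. Let $X^{ij}$ be the coefficient of $k^j$ in $\psi^{i+}$, and $Y^{ij}$ that of $k^{-j}$ in $\psi^{i-}$. These must be scalar solutions of the Dirac equation.

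A scalar solution is uniquely determined by arbitrary values on the edges of one horizontal and one vertical line. Define $X^{1j}$ by the given values on $m=0$ and by zero on $n=j$. It vanishes in the half-plane $n\le j$. Define $Y^{1j}$ similarly, with zero on $n=j+1$. It vanishes for $n\ge j+1$. Treat $i=2$ symmetrically. This gives the only solution with the required orders.

Since (2.1) is orthogonal, the sum $\sum_{e\in\Gamma}X^{ij}_eY^{i'l}_e$ is unchanged by flips. If $i=i'$, the summand is supported in a strip, and we can make $\Gamma$ cross this strip along a coordinate axis. Duality then gives the value $\delta_{jl}$. If $i\ne i'$, the support lies in a northwest or southeast quadrant, which $\Gamma$ can be made to avoid. The sum is then zero.

Identify the edges of $\Gamma$ with their labels, and view $X,Y$ as matrices with rows indexed by edges. We have shown that $X^TY=1$. Both $X^T$ and $Y$ are upper triangular, so also $YX^T=1$. This says that $(\psi_e,\psi_f)=\delta_{ef}$ on every staircase. Hence $\psi$ is a wave function. The assertion on reality is immediate from the construction.

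A coefficient with $|e|+|j|\le N$ is computed from the data in $O(N)$ diagonal layers of squares, within a box of size $O(N)$. By (2.5), each layer multiplies the maximum modulus by at most $N^{o(1)}$. The total factor is $\exp(o(N\log N))$, which is tame. ∎

The standard choice proves part 1 of the Theorem.

## 3. All equations of the hierarchy: explicit forms

Let $\xi_i(k)=\sum_s\tau^i_sk^s$, with finitely many nonzero times. Let $g=g(\tau)$ multiply $u^{i\pm}$ by $e^{\pm\xi_i}$. Fix $(i,s)$ and write $\partial=\partial/\partial\tau^i_s$. Let $\kappa$ multiply $u^{i\pm}$ by $\pm k^s$ and annihilate the other two components. Then $\partial g=\kappa g$ and $(\kappa u,v)=-(u,\kappa v)$.

A time-dependent wave function *solves the flow* $\tau^i_s$ if each $(\partial+\kappa)\psi_e$ is a finite linear combination of the $\psi_f$, with coefficients independent of $k$. For $\Psi=g\psi$ this is the linear problem $\partial\Psi=A\Psi$ of [1]. We compute $A$ in terms of

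$$
L_{ef}=(\kappa\psi_e,\psi_f)=[k^s\psi_e^{i+}\psi_f^{i-}]_0 .
$$

**Proposition 3.1.** *The flow is equivalent to the following equations along staircases:*

$$
(\partial+\kappa)\psi_e=\sum_{f>e}L_{ef}\psi_f-\sum_{f<e}L_{fe}\psi_f . \tag{3.1}
$$

*The sums are finite. Moreover,*

$$
\partial\log a_e=-L_{ee}. \tag{3.2}
$$

**Proof.** For $e<f$, we have $L_{ef}=0$ unless the end of $e$ and the start of $f$ differ by less than $s$ in the $i$-th coordinate. So the sums are finite, and (3.1) implies the flow.

Conversely, let $(\partial+\kappa)\psi_e=\sum K_{ef}\psi_f$. Differentiating $(\psi_e,\psi_f)=\delta_{ef}$ shows that $K$ is skew-symmetric. Also $K_{ef}=(\partial\psi_e,\psi_f)+L_{ef}$. By the order conditions, the first term vanishes for $e<f$ and equals $\partial\log a_e$ for $e=f$. ∎

Thus the derivative of each coefficient of $\psi$ is a polynomial in finitely many coefficients.

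We take $i=1$; the other case follows by exchanging the two directions. Fix $m$ and suppress it. Write $\psi_1^{1+}(n)=\sum_{d\ge0}w_d(n)k^{n-d}$, so that $w_0=a$. Put

$$
\ell_{jl}=\sum_{r\ge0}\ \sum_{j+s\ge j_0>\dots>j_r=l}(-1)^r\,\frac{w_{j+s-j_0}(j)\prod_{\nu=1}^rw_{j_{\nu-1}-j_\nu}(j_{\nu-1})}{a(j_0)\cdots a(j_r)} . \tag{3.3}
$$

**Proposition 3.2.** *For every $s$, the flow $\tau^1_s$ gives*

$$
\partial\Psi_1(n)=\sum_{d=1}^s\bigl(\ell_{n,n+d}\Psi_1(n+d)-\ell_{n-d,n}\Psi_1(n-d)\bigr), \tag{3.4}
$$

$$
\partial\log a(n)=-\ell_{nn},\qquad
\partial\log b(n)=\sum_{\substack{j<n\le l\\ l-j\le s}}\ell_{jl}\,\beta(j)\beta(l)\,\frac{\alpha(j+1)\cdots\alpha(n-1)}{\alpha(n)\cdots\alpha(l)} . \tag{3.5}
$$

**Proof.** By orthonormality, the coefficients of the $\psi_1^{1-}(l)$ form the inverse of the triangular matrix $(w_{j-l}(j))$. Expanding this inverse gives $[k^s\psi_1^{1+}(j)\psi_1^{1-}(l)]_0=\ell_{jl}$. Now (3.4) is (3.1) for a staircase that follows the row for long enough.

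Iterating $t_1\psi_2=\beta\psi_1+\alpha\psi_2$ in the two directions gives the formally convergent series

$$
\psi_2^{1+}(n)=\sum_{j<n}\beta(j)\alpha(j+1)\cdots\alpha(n-1)\psi_1^{1+}(j),\qquad
\psi_2^{1-}(n)=-\sum_{l\ge n}\frac{\beta(l)\,\psi_1^{1-}(l)}{\alpha(n)\cdots\alpha(l)} .
$$

Substitution in (3.2) gives (3.5). ∎

For $s=1$ we have $\ell_{n,n+1}=a/t_1a$, and (3.5) is (1.2). For $s=2$,

$$
\ell_{n,n+2}=\frac{a}{t_1^2a},\qquad \ell_{n,n+1}=\frac{w_1}{t_1a}-\frac{a\,t_1^2w_1}{(t_1a)(t_1^2a)},
$$

and (3.5) is the second equation of [1]. On a single row, (3.4) has the form of the linear problem of the constrained Toda hierarchy [13].

For $\Psi_2(n,m)$, use a staircase that arrives along row $m$ and leaves along row $m+1$. If $\beta$ has no zeros, the identities $\beta\Psi_1=t_1\Psi_2-\alpha\Psi_2$ and $\beta\,t_2\Psi_1=\alpha\,t_1\Psi_2-\Psi_2$ turn (3.1) into a scalar operator in $T_1$, with powers from $-s$ to $s$. This is the diagonal form of $A$ used in [1]. The form (3.1) remains regular at zeros of $\beta$.

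Finally, $(\partial D+DA)\Psi=0$. By Proposition 2.1, every linear relation among the $\Psi_e$ follows from the Dirac equation. Hence $\partial D+DA\equiv0\bmod D$, which is the hierarchy as written in [1].

## 4. Explicit formulas for the solution

Fix a tame wave function $\psi$. We allow the times with $s\le S$, where $S$ is arbitrary. All estimates are locally uniform in these times. By Cauchy's inequality on $|k|=d^{1/S}$, the Taylor coefficients $q_d^\pm$ of $e^{\pm\xi_i}$ satisfy

$$
|q_d^\pm|\le C^{d+1}(d!)^{-1/S}. \tag{4.1}
$$

Let $\mathcal H$ be the space of quadruples of two-sided series whose coefficients are tame at negative powers and factorially small at positive powers. The pairing converges absolutely on $\mathcal H$.

The operators $g^{\pm1}$ preserve $\mathcal H$. Indeed, $\sum_dq_du_{j-d}$ is tame for $j\le0$ by (2.4) and (4.1). For $j>0$, the terms with $d\le j$ are products of two factorially small factors whose indices add to $j$. For $d>j$, use $d!\ge j!(d-j)!$. These estimates also hold with absolute values, so the sums may be rearranged to give $(gu,gv)=(u,v)$.

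We now take $N_p$ inside $\mathcal H$ and put $P_p=\pi_p\mathcal H$. Both $g^{\pm1}$ and $\kappa$ preserve $P_p$.

Let $\Gamma_0$ be the staircase through all vertices $(j,j)$ and $(j+1,j)$. Define

$$
\Lambda=\Bigl\{\sum_{e\in\Gamma_0}c_e\psi_e:\ c\text{ is factorially small}\Bigr\}.
$$

This space replaces the functions on the spectral curve. Finitely many flips of $\Gamma_0$ do not change it.

**Proposition 4.1.** *We have $\Lambda\subset\mathcal H$, and the pairing on $\Lambda$ is $\sum c_ec'_e$. For each vertex $p$ there is a tame matrix $G_p:P_p\to N_p$ such that $\Lambda=(1+G_p)P_p$.*

**Proof.** A positive power $k^j$ occurs in $\psi_e$ only if $|e|\ge j$. This and tameness give the inclusion. They also justify computing the pairing term by term.

Flip $\Gamma_0$ so that it passes through $p$. Formula (2.3) remains true on $\Lambda$, so $\pi_p$ is injective there. For polar $z$, put $G_pz=E_pz-z$. The sum (2.2) involves only edges with $|e|\le2|z|+C_p$, and its scalar coefficients are coefficients of $\psi$. Hence $G_p$ is tame.

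For $h\in P_p$, the coefficient of $\psi_e$ in $\sum h_zE_pz$ is a sum over $|z|\ge(|e|-C_p)/2$. It is therefore factorially small, and $(1+G_p)h\in\Lambda$. ∎

Define $B_p(\tau)=g\pi_pg^{-1}:N_p\to P_p$. In each component, shift the exponents so that the polar monomials are $k^j$, $j\ge0$. The entry of $B_p$ from $k^{-1-l}$ to $k^j$ is then

$$
\sum_{d=0}^jq^\pm_{j-d}\,q^\mp_{d+l+1},
$$

which is bounded by $C^{j+l+1}(j!\,l!)^{-1/S}$. With $\delta=1/(2S)$, it follows that

$$
|(B_pG_p)_{zz'}|\le C_\varepsilon(|z|!)^{-\delta}(|z'|!)^\varepsilon\qquad\text{for every }\varepsilon>0 .
$$

For $0<\eta<\delta$, let $P_p^\eta$ be the Hilbert space with norm $\|h\|_\eta^2=\sum|h_z|^2(|z|!)^{2\eta}$. The union of these spaces is $P_p$. In the normalized monomial basis, $B_pG_p$ has absolutely summable entries. It is thus a trace class operator, entire in $\tau$. Set

$$
\Theta(p,\tau)=\det\bigl(1+B_p(\tau)G_p\bigr). \tag{4.2}
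$$

We use the standard properties of Fredholm determinants [14]. The function $\Theta$ is entire. It vanishes exactly when $1+B_pG_p$ has a kernel, and otherwise this operator is invertible. The expansion in principal minors shows that $\Theta$ does not depend on $\eta$. Also $\Theta(p,0)=1$.

**Proposition 4.2.** *If $\Theta(p,\tau)\ne0$, then $\pi_p$ maps $\Lambda_\tau=g^{-1}\Lambda$ bijectively onto $P_p$, with inverse*

$$
g^{-1}(1+G_p)(1+B_pG_p)^{-1}g. \tag{4.3}
$$

*If $\psi$ and $\tau$ are real, then $\Theta(p,\tau)>0$.*

**Proof.** The first assertion follows from the identity

$$
g\pi_pg^{-1}(1+G_p)=1+B_pG_p\quad\text{on }P_p. \tag{4.4}
$$

Suppose that the data are real and $\Theta=0$. Take a real $h\ne0$ in the kernel, and put $u=(1+G_p)h=\sum c_e\psi_e$. By (4.4), $g^{-1}u\in N_p$. Therefore

$$
\sum c_e^2=(u,u)=(g^{-1}u,g^{-1}u)=0 .
$$

The $c_e$ are real, so $u=0$ and $h=0$, a contradiction. Positivity follows by continuity from $\tau=0$. ∎

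Let $z_i$ be the monomial $k^{p_i}$ in component $i+$. Define

$$
\varphi_i(p,\tau)=g^{-1}(1+G_p)(1+B_pG_p)^{-1}gz_i,\qquad \psi_i(p,\tau)=\frac{\varphi_i}{\sqrt{(\varphi_i,\varphi_i)}} . \tag{4.5}
$$

For real data and times, $(\varphi_i,\varphi_i)>0$, and we take the positive root. For complex data, $\varphi_i$ is meromorphic in $\tau$, and near $\tau=0$ we choose the root that reproduces $\psi$.

**Proposition 4.3.** *For real data, (4.5) is a real wave function for all real $\tau$. It is real-analytic in $\tau$, equals $\psi$ at $\tau=0$, and solves every flow. For complex data the same equations hold for the germs at $\tau=0$, and hence for their analytic continuations.*

**Proof.** At $\tau=0$ we have $\varphi_i=\psi_e/a_e$ for the corresponding edge $e$, which gives the initial value. The order conditions hold by construction. The pairing is symmetric on $\Lambda_\tau$ because $g$ preserves it.

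The polar parts at $p$ of $t_2\psi_1$ and $t_1\psi_2$ are combinations of $z_1,z_2$. By Proposition 4.2,

$$
t_2\psi_1=\alpha\psi_1+\beta\psi_2,\qquad t_1\psi_2=\beta'\psi_1+\alpha'\psi_2,
$$

where $\alpha=t_2a/a$ and $\alpha'=t_1b/b$. Put $\rho=(\psi_1,\psi_2)$. The order conditions give $(\psi_2,t_2\psi_1)=(\psi_1,t_1\psi_2)=0$, so $\beta=-\alpha\rho$ and $\beta'=-\alpha'\rho$. Normalization gives

$$
\alpha^2(1-\rho^2)=\alpha'^2(1-\rho^2)=1 .
$$

Thus $\alpha=\alpha'$, by positivity in the real case and by continuity in the complex case. It follows that $\beta=\beta'$ and $\alpha^2-\beta^2=1$.

Next, $g\psi_e(\tau)=(1+G_p)h(\tau)$, where $h$ is analytic with values in $P_p^\eta$. So $\partial(g\psi_e)\in\Lambda$, that is, $(\partial+\kappa)\psi_e\in\Lambda_\tau$. This element has a finite polar part. By Proposition 2.1, some finite combination of the $\psi_f(\tau)$ has the same polar part. By Proposition 4.2, the two are equal. ∎

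**Proposition 4.4.** *If $e$ goes from $p$ to $p'$, then*

$$
a_e(\tau)^2=a_e(0)^2\,\frac{\Theta(p,\tau)}{\Theta(p',\tau)} .
$$

*In particular, (1.3) holds.*

**Proof.** Write $\pi=\pi_p$ and $M=1+B_pG_p$. Let $E_p$ now be the operator (2.2) built from $\psi(\tau)$. On polar monomials it agrees with (4.3). Since $\kappa\pi=\pi\kappa\pi$, differentiation of (4.4) gives

$$
(\partial M)M^{-1}gz=-g\,\pi\kappa(1-\pi)E_pz .
$$

The range of $\pi\kappa(1-\pi)$ is spanned by the $s$ lowest polar monomials in each of the components $i\pm$. So $(\partial M)M^{-1}$ has finite rank. Using $(\kappa z)_z=0$, we obtain

$$
\partial\log\Theta(p)=\operatorname{tr}\bigl((\partial M)M^{-1}\bigr)=-\sum_z(\kappa E_pz)_z .
$$

The sum may be taken over all monomials, and only finitely many terms are nonzero.

On a staircase through $e$, formula (2.2) gives $(E_{p'}-E_p)z=\bigl((\psi_e,z)-(z,\psi_e)\bigr)\psi_e$. Hence, by (3.2),

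$$
\partial\log\frac{\Theta(p')}{\Theta(p)}=(\kappa\psi_e,\psi_e)-(\psi_e,\kappa\psi_e)=2L_{ee}=-2\,\partial\log a_e .
$$

Integrate from $\tau=0$, and use $\alpha=t_2a/a$. ∎

## 5. Growth and uniqueness

Positivity of $\Theta$ at each vertex gives no estimate uniform in the vertex. We obtain such an estimate from the normalization $\sum c_f^2=1$. In this section $\pi,G,B,E$ refer to the origin.

**Proposition 5.1.** *For real data, the solution (4.5) is tame, uniformly on compact sets of real times.*

**Proof.** Fix $\eta=\delta/2$ and an edge $e$ with $N=|e|\ge1$. Write

$$
u=g\psi_e(\tau)=\sum_{f\in\Gamma_0}c_f\psi_f(0),\qquad \sum c_f^2=1 .
$$

The polar part $h=\pi\psi_e(\tau)$ contains only monomials with $|z|\le N$. Let $H$ be the largest modulus of its coefficients.

By (4.4), $\pi u=(1+BG)^{-1}gh$. The inverse is bounded on $P^\eta$, uniformly on our compact set. By (2.4) and (4.1), $\|gh\|_\eta\le C^N(N!)^\eta H$. Thus

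$$
|(\pi u)_z|\le C^N(N!)^\eta H\,(|z|!)^{-\eta}.
$$

In (2.3), only monomials with $2|z|+1\ge|f|$ contribute to $c_f$. Since $\psi(0)$ is tame, we get

$$
|c_f|\le C^N(N!)^\eta H\,(|f|!)^{-\eta/3}. \tag{5.1}
$$

The family $(g^{-1}\psi_f(0))_z$ is tame in $(f,z)$, again by (2.4) and (4.1). In the sum $\psi_e(\tau)=\sum c_f\,g^{-1}\psi_f(0)$, use $|c_f|\le1$ for $|f|\le8N$ and (5.1) for $|f|>8N$. For $\varepsilon\le\eta/12$ we have

$$
\sum_{|f|>8N}(|f|!)^{\varepsilon-\eta/3}\le C((8N)!)^{-\eta/4}\le C(N!)^{-2\eta}.
$$

Therefore, for every monomial $z$,

$$
|(\psi_e(\tau))_z|\le C_\varepsilon(|z|!)^\varepsilon\Bigl(N((8N)!)^\varepsilon+C^N(N!)^{-\eta}H\Bigr). \tag{5.2}
$$

Take the maximum over polar $z$ with $|z|\le N$. The left side becomes $H$. The coefficient of $H$ on the right is at most $C_\varepsilon C^N(N!)^{\varepsilon-\eta}$, which is less than $1/2$ for large $N$. Absorbing this term shows that $H$ is tame in $N$, and then (5.2) gives the result.

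For the finitely many remaining edges, the claim follows directly from (4.5), since there $g\psi_e=(1+G_p)h(\tau)$ with $h(\tau)$ bounded in $P_p^\eta$. ∎

**Proposition 5.2.** *Let $\chi(t)$ be a tame solution of one flow $t=\tau^i_s$ on an interval containing $0$, with $C^1$ coefficients and $\chi(0)=\psi$. Then $g(t)\chi_e(t)\in\Lambda$. Hence $\chi$ is given by (4.5) wherever $\Theta\neq0$, for a suitable branch of the root. For real $\psi$, it coincides with the solution of Proposition 4.3.*

**Proof.** For polar $z$, let $u_z(t)=Ez$, built from $\chi(t)$ on $\Gamma_0$. Extend this notation linearly in $z$. The coefficients of the $u_z$ are tame. The element $(\partial+\kappa)u_z$ is a finite combination of the $\chi_e$, with polar part $\kappa z+\pi\kappa(1-\pi)u_z$. By Proposition 2.1,

$$
(\partial+\kappa)u_z=u_{\kappa z}+\sum_{y\in Z}r_{zy}(t)u_y .
$$

Here $Z$ is the set of the $2s$ lowest polar monomials described in the proof of Proposition 4.4, and $r_{zy}$ is tame in $z$.

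The map $w\mapsto w-(1+G)\pi w$ on $\mathcal H$, with $G$ built from $\psi$, has kernel $\Lambda$. Let $\lambda(w)$ be any one coefficient of its value, and put $f_z(t)=\lambda(g(t)u_z(t))$. By (2.4) and (4.1), $f_z$ is tame in $z$. The series defining it and its derivative converge locally uniformly. Thus

$$
f_z'=f_{\kappa z}+F_z,\qquad F_z=\sum_{y\in Z}r_{zy}f_y,\qquad f_z(0)=0 .
$$

Integrating $J$ times gives

$$
f_z(t)=\int_0^t\sum_{d<J}\frac{(t-t')^d}{d!}F_{\kappa^dz}(t')\,dt'+\int_0^t\frac{(t-t')^{J-1}}{(J-1)!}f_{\kappa^Jz}(t')\,dt' .
$$

Now $\kappa^dz$ is zero or, up to sign, a monomial of size $|z|+sd$. Use the tame bounds with $\varepsilon<1/s$. The last integral tends to zero as $J\to\infty$, and the series converges. On a compact interval this yields

$$
|f_z(t)|\le C_z\Bigl|\int_0^t\max_{y\in Z}|f_y(t')|\,dt'\Bigr| .
$$

Gronwall's inequality gives $f_y=0$ for $y\in Z$, and then $f_z=0$ for all $z$.

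So $gu_z\in\Lambda$, and each $\chi_e$ is a finite combination of the $u_z$. Proposition 4.2 and the normalization determine $\chi_e$ up to sign. In the real case, continuity fixes the sign. ∎

Applying this to one time after another gives uniqueness for the whole hierarchy. Together with Section 4 and Proposition 5.1, this proves parts 2 and 3 of the Theorem.

Proposition 5.2 also relates our formula to [1]. Suppose that a Baker–Akhiezer function is bounded by $C^{1+|n|+|m|}$ on small circles around the marked points, locally uniformly in time. By Cauchy's inequalities its wave function is tame. The theta-function solution is then a special case of (4.5).

**Proposition 5.3.** *Let $\varepsilon>0$ and let $s>1/\varepsilon$ be an integer. Put*

$$
\beta(n,0)=(-1)^{\lfloor|n|/2s\rfloor}|n|^\varepsilon\quad(n<0),
$$

*and $\beta=0$ elsewhere. With the standard real wave function as initial value, the flow $t=\tau^1_s$ has no solution analytic at $t=0$.*

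**Proof.** Equations (3.1) determine the Taylor series of all coefficients. The equations for $\psi_1^{1\pm}(n,0)$ form a closed subsystem. It is solved by $k^{\pm n}\exp(\mp tk^{-s})$, for which $\ell_{jl}=\delta_{l,j+s}$.

Let $v(n,t)$ be the constant term of $\psi_1^{2-}(n,0)$. By (3.4),

$$
\partial_tv(n)=v(n+s)-v(n-s).
$$

The Dirac equation gives $v(n)=-\beta(n,0)/b(n+1,0)$. At $t=0$ we have $b(0,0)=1$. So $v(n,0)=0$ for $n\ge0$, while for $n<0$

$$
|v(n,0)|=|n|^\varepsilon\,\alpha(n+1,0)\cdots\alpha(-1,0)\ge(|n|!)^\varepsilon .
$$

The choice of signs makes all nonzero terms of

$$
\partial_t^dv(0,0)=\sum_{j=0}^d(-1)^j\binom dj\,v\bigl((d-2j)s,0\bigr)
$$

have the same sign. Hence $|\partial_t^dv(0,0)|\ge((sd)!)^\varepsilon\ge(d!)^{s\varepsilon}$ for $d\ge1$. Since $s\varepsilon>1$, the Taylor series diverges for every $t\neq0$. ∎

This proves part 4.

## 6. Square-summable potentials

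Let $R$ be a real Hilbert–Schmidt matrix on $\mathbb Z\times\mathbb Z$ with operator norm $\|R\|<1$. Let $\Lambda^R$ consist of the quadruples

$$
u^{1+}=\sum x_jk^j,\quad u^{2+}=\sum y_jk^j,\quad u^{1-}=\sum(x+Ry)_jk^{-j},\quad u^{2-}=\sum(R^Tx+y)_jk^{-j},
$$

with real $x,y\in\ell^2$. The pairing is an inner product on $\Lambda^R$, equivalent to that of $\ell^2\oplus\ell^2$. Denote by $\mathbf x_j,\mathbf y_j$ the coordinate vectors. Let $V_{n,m}$ be the closed span of the $\mathbf x_j$ with $j<n$ and the $\mathbf y_l$ with $l<m$.

The orthogonal complement of $V_p$ is given by $u^{i-}=O(k^{-p_i})$. In particular, $\Lambda^R\cap N_p=0$. For an edge $e$ from $p$ to $p'$, let $\psi^R_e$ be the unit vector in $V_{p'}\ominus V_p$ with positive leading coefficient. It satisfies the order conditions. The computation in Proposition 4.3 shows that $\psi^R$ is a real wave function of some potential $\beta^R$. Its coefficients are bounded.

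**Proposition 6.1.** *The map $R\mapsto\beta^R$ is a bijection onto the real potentials in $\ell^2(\mathbb Z^2)$, and*

$$
\mathcal W:=\sum_{n,m}\log\alpha(n,m)^2=-\log\det(1-R^TR). \tag{6.1}
$$

**Proof.** Let $R_{n,m}$ be the block $j<n$, $l<m$ of $R$, and put $d(n,m)=\det(1-R_{n,m}^TR_{n,m})$. The number $a(n,m)^{-2}$ is the squared distance from $\mathbf x_n$ to $V_{n,m}$. By the Schur complement formula it equals $d(n+1,m)/d(n,m)$. Since $\alpha=t_2a/a$, the sum in (6.1) telescopes to the stated value. In particular $\beta^R\in\ell^2$.

We also see that $a\to1$ as $m\to-\infty$, so $\psi_1^R(n,m)\to\mathbf x_n$. Likewise $\psi^R_2(n,m)\to\mathbf y_m$ as $n\to-\infty$. The products $(\psi_e,\psi_f)$ depend only on the potential, by flips and orthonormality. Hence $\beta^R$ determines $R_{nm}=(\mathbf x_n,\mathbf y_m)$.

For surjectivity, take a real $\beta\in\ell^2$ and any real wave function $\chi$ for it. Complete the span of the $\chi_e$ to a Hilbert space. For $m\le m'$, the order conditions give

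$$
(\chi_1(n,m),\chi_1(n,m'))=\prod_{m\le l<m'}\alpha(n,l)^{-1}.
$$

So $\mathbf x_n=\lim_{m\to-\infty}\chi_1(n,m)$ exists, and

$$
\sum_n\|\chi_1(n,m)-\mathbf x_n\|^2\le\sum_n\sum_{l<m}\log\alpha(n,l)^2\longrightarrow0\qquad(m\to-\infty). \tag{6.2}
$$

Define $\mathbf y_m$ symmetrically. Each of the two families is orthonormal. Put $R_{nm}=(\mathbf x_n,\mathbf y_m)$.

For a finite rectangle $Q$, let $R_Q$ be the matrix of products of its bottom edges with its left edges. Expand the left edges in the orthonormal system of bottom and right edges. The part involving the right edges is triangular, and its diagonal entries are the products of $\alpha^{-1}$ along the rows of $Q$. The Gram determinant of the bottom and left edges is therefore

$$
\det(1-R_Q^TR_Q)=\prod_Q\alpha^{-2}\ge e^{-\mathcal W}.
$$

Thus $\|R_Q\|^2\le1-e^{-\mathcal W}$ and $\|R_Q\|_{HS}^2\le\mathcal W$. These bounds pass to $R$. We may therefore identify the closed span of the $\mathbf x_j,\mathbf y_l$ with $\Lambda^R$.

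The vector $\chi_1(n,m)$ is a combination of the bottom and left edges of $[-N,n+1]\times[-N,m]$. By the bound on $\|R_Q\|$, its coefficients are bounded in $\ell^2$ uniformly in $N$. Then (6.2) and its analogue for $\chi_2$ give $\chi_1(n,m)\in V_{n+1,m}$.

Orthogonality along staircases gives $\chi_1(n,m)\perp V_{n,m}$, and $(\chi_1(n,m),\mathbf x_n)>0$. So $\chi_1$ is identified with $\psi^R_1$. The same holds for $\chi_2$, and hence $\beta=\beta^R$. ∎

**Proposition 6.2.** *The solution with initial value $\psi^R$ has potential $\beta^{R(\tau)}$, where $R(0)=R$ and*

$$
\frac{\partial R}{\partial\tau^i_s}=(T_i^s-T_i^{-s})R .
$$

*In particular, $\beta(\tau)\in\ell^2$ and $\mathcal W$ is conserved.*

**Proof.** Let $O(\tau)$ multiply $u^{i\pm}$ by $\exp\bigl(\pm(\xi_i(k)-\xi_i(k^{-1}))\bigr)$. On the coefficients of $k^{\pm j}$ in component $i\pm$, it acts for both signs by the same orthogonal matrix

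$$
O_i=\exp\sum_s\tau^i_s(T^{-s}-T^s),
$$

where $T$ is the shift in $j$. We have $R(\tau)=O_1^TRO_2$, so $O(\tau)\Lambda^{R(\tau)}=\Lambda^R$. The singular values of $R(\tau)$ are constant.

The vector $O\psi_e^{R(\tau)}$ depends analytically on $\tau$ and stays in $\Lambda^R$. Hence $O^{-1}\partial(O\psi_e^{R(\tau)})\in\Lambda^{R(\tau)}$. This element has a finite polar part, so it is a finite combination of the $\psi_f^{R(\tau)}$.

Now multiply the component $i\pm$ of $\psi^{R(\tau)}$ by $\exp(\mp\xi_i(k^{-1}))$. The result is a wave function with the same potential and with bounded coefficients. By the preceding paragraph it solves all flows. Proposition 5.2 identifies it with the solution (4.5), and (6.1) gives the conservation law. ∎

This completes the proof of the Theorem.
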